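\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cP}{{\mathcal P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]

\title{On the order of a self-dual generalized polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a finite thick generalized quadrangle which is isomorphic to its
dual has even order, and that the order of a self-dual generalized hexagon is
either odd or divisible by 12. For polygons with a polarity both statements
follow from theorems of Payne and Ott. Here nothing is assumed about the
duality. It is replaced by a duality of 2-power order, and we determine the
possible fixed structures of the involution among its powers.
\end{abstract}

\section*{Introduction}

A finite thick generalized $n$-gon which is isomorphic to its dual has $s+1$
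points on each line and $s+1$ lines on each point, for some $s\ge2$ called its
order. Apart from the trivial case $n=2$, one then has $n=3$, $4$ or $6$ by the
theorem of Feit and Higman \cite{FH}. Self-dual projective planes exist for
every prime power order. In the other two cases self-duality appears to be tied
to one prime: the symplectic quadrangle $W(q)$ is self-dual precisely when $q$
is a power of 2, and the split Cayley hexagon $H(q)$ precisely when $q$ is a
power of 3. See \cite{PT}, \cite{V}.

It is natural to ask whether this comes from the coordinates or from the axioms
alone. For a polarity, that is, a duality of order 2, the answer has long been
known. A quadrangle of order $s$ can have one only if $2s$ is a square (Payne
\cite{P}), and a hexagon only if $3s$ is a square (Ott \cite{O}; see also
\cite{CTP}). But a self-dual polygon need not have a polarity, as $W(4)$ and
$H(9)$ show. Temmermans, Thas and Van Maldeghem \cite{TTV} extended the trace
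method of Benson \cite{B} to arbitrary dualities and found the number of
absolute points in the generic case. Other restrictions on $s$ have been
obtained in the presence of a point regular group (\cite{S}, \cite{F}). To our
knowledge it has remained open whether a quadrangle of odd order can be
self-dual.

We show that it cannot. Thus, for a prime power $q$, a self-dual quadrangle of
order $q$ exists if and only if $q$ is even, and a vertex-transitive Moore graph
of girth 8 and valency at least 3 has odd valency. For hexagons we show that an
even order must be divisible by 12, which excludes all powers of 2. We do not
settle whether an odd order must be divisible by 3. This question is reduced to
a single configuration in the final section.

Both results come from one descent. A duality of 2-power order is a polarity,
or else one of its powers is an involutory collineation. The fixed structure of
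this involution is again self-dual. It turns out to be a smaller thick polygon
or one of two explicit graphs, and in each case the trace of the involution on
an eigenspace can be written down.

\section{Dualities and similarities}

We fix $m\in\{2,3\}$ and an integer $s\ge2$, and put
\[
   n=2m,\qquad h=1+s+\cdots+s^{m-1}.
\]
A generalized $n$-gon of order $s$ will be identified with its incidence graph
$\Gamma$. This is a bipartite graph of valency $s+1$, diameter $n$ and girth
$2n$, whose two types of vertices are called points and lines. An automorphism
of $\Gamma$ is a collineation if it preserves the types and a duality if it
interchanges them. A point $x$ is absolute for a duality $\theta$ if it is
adjacent to $\theta x$.

By a path we mean a walk which never turns back along the edge just used. The
following facts are immediate from the values of the girth and the diameter.
\begin{itemize}
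\item[--] Every path of length at most $n$ is a geodesic.
\item[--] Two vertices at distance less than $n$ are joined by a unique
geodesic. This applies in particular to a point and a line.
\item[--] Two vertices at distance $n$, called opposite, are joined by $s+1$
geodesics. These set up a bijection between the neighbours of the one and the
neighbours of the other.
\end{itemize}
Counting by distance from a line, one finds that the set $\cP$ of points has
\[
   \#\cP=1+s+\cdots+s^{n-1}=h(1+s^m)
\]
elements.

Let $A$ be the adjacency matrix of $\Gamma$, and let $A_j$ be the matrix of the
relation ``distance $j$''. Then $A_1=A$, $A_2=A^2-(s+1)$, and
$A_{j+1}=AA_j-sA_{j-1}$ for $2\le j\le n-2$. It follows that
\[
   A_1+A_3+\cdots+A_{n-1}=
   \begin{cases}
   A(A^2-2s) & \text{if } m=2,\\
   A(A^2-s)(A^2-3s) & \text{if } m=3.
   \end{cases}
\]
The left side annihilates every function on $\cP$ with sum zero. So if $K$
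denotes the restriction of $A^2$ to $\Q^{\cP}$, then $K$ acts as $(s+1)^2$ on
the constants, while on the functions with sum zero its eigenvalues lie in
$\{0,2s\}$ for $m=2$ and in $\{0,s,3s\}$ for $m=3$. We shall work with the
eigenspace
\[
   E=\ker(K-ms)\subset\Q^{\cP}.
\]

For a collineation $g$, let $\chi(g)$ be its trace on $E$, and let $n_j$ be the
number of points at distance $j$ from their image under $g$. We compute the
trace of $gK$ if $m=2$, and that of $gK(K-s)$ if $m=3$, in two ways. Using
\[
   A^2=A_2+(s+1),\qquad
   A^2(A^2-s)=A_4+(2s+1)A_2+(s+1)^2\quad(m=3),
\]
we obtain Benson's formula \cite{B} and its analogue for hexagons (compare
\cite{TTV}):
\begin{align}
   2s\,\chi(g)&=(s+1)n_0+n_2-(s+1)^2 && (m=2),\label{eq:B2}\\
   6s^2\chi(g)&=(s+1)^2n_0+(2s+1)n_2+n_4-(s+1)^2(s^2+s+1) && (m=3).\label{eq:B3}
\end{align}
For $g=1$ they give
\begin{equation}\label{eq:dim}
   \dim E=\tfrac12 s(s+1)^2\quad(m=2),\qquad
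   \dim E=\tfrac16 s(s+1)^2(s^2+s+1)\quad(m=3).
\end{equation}

Now let $\theta$ be a duality, regarded also as a permutation matrix commuting
with $A$. The product $A\theta$ preserves $\Q^{\cP}$, and its restriction $X$ to
this space satisfies
\begin{equation}\label{eq:X}
   X^tX=XX^t=K,\qquad X^2=K\theta^2 .
\end{equation}
Hence $X$ preserves the eigenspaces of $K$. It acts as $s+1$ on the constants,
as zero on the kernel of $K$, and as a similarity with multiplier $ms$ on $E$.
Its trace is the number of absolute points of $\theta$.

The first part of the next theorem is the result of Payne and Ott quoted above.
Its short proof is included for completeness.

\begin{thm}\label{thm:square}
\textup{(i)} If $\Gamma$ has a polarity, then this polarity has $1+s^m$ absolute
points, and $ms$ is a square.

\textup{(ii)} If $\Gamma$ is self-dual and $s\equiv2\pmod4$, then $ms$ is a
square.
\end{thm}

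\begin{proof}
(i) Let $\theta$ be a polarity with $a$ absolute points, so that $\theta$
reverses exactly $a$ edges. For any point $x$ it reverses the unique geodesic
from $x$ to $\theta x$, and with it the middle edge of that geodesic.
Conversely, for $0\le j<m$ each reversed edge is the middle edge of $s^j$
reversed geodesics of length $2j+1$. So exactly $as^j$ points are at distance
$2j+1$ from their image. This gives $ah=\#\cP$, that is, $a=1+s^m$.

Since $X^2=K$, the trace of $X$ on $E$ is an integer multiple of $\sqrt{ms}$. It
is rational, so we only have to show that it is not zero. For $m=2$ it equals
$a-(s+1)=s^2-s$. For $m=3$ we have $A^3-sA=A_3+(s+1)A$, and therefore
\[
   \Tr(X^3-sX)=sa+(s+1)a=(2s+1)(1+s^3).
\]
The operator $X^3-sX$ vanishes on the eigenspaces of $K$ for $0$ and $s$. It is
equal to $2sX$ on $E$, and to $(s+1)(s^2+s+1)$ on the constants. Hence the trace
of $X$ on $E$ is $s(s^2-1)$.

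(ii) By \eqref{eq:dim} the dimension of $E$ is odd, and by \eqref{eq:X} the
square of the rational number $\det(X|_E)$ is $(ms)^{\dim E}$.
\end{proof}

\section{The fixed graph of an involution}

Every odd power of a duality is a duality. So a self-dual polygon has a duality
$\theta$ of order $2^k$ for some $k\ge1$. If $k\ge2$, then
\[
   \sigma=\theta^{2^{k-1}}
\]
is a collineation of order 2 which commutes with $\theta$. Let $T$ be the
subgraph of $\Gamma$ induced on the fixed vertices of $\sigma$. The duality
$\theta$ acts on $T$ and interchanges its points and lines. Thus $T$ has equally
many of each, say $N$. If $e$ is its number of edges, we put
\[
   b=e-2N+1.
\]
For connected $T$ this is the number of independent cycles, and for empty $T$ it
is 1.

The graph-theoretic part of the following proof is a special case of the known
description of fixed structures and of non-thick polygons (\cite[2.4.1]{PT},
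\cite[Chapter~1]{V}). We give the details for the situation at hand.

\begin{thm}\label{thm:fixed}
Let $\sigma$ be a collineation of order $2$ which commutes with a duality
$\theta$. Then
\begin{align}
   2s\,\chi(\sigma)&=2s(N-1)-s^2-b && (m=2),\label{eq:T2}\\
   6s^2\chi(\sigma)&=s^2(4N-4-3s-s^2)-(3s+1)b && (m=3),\label{eq:T3}
\end{align}
and one of the following holds.
\begin{itemize}
\item[\textup{(a)}] The order $s$ is even, and $T$ is the tree of all vertices
within distance $m-1$ of some edge. Here $N=h$ and $b=0$.
\item[\textup{(b)}] The graph $T$ is a self-dual generalized $n$-gon of order
$t$, where $2\le t<s$ and $t\equiv s\pmod2$. Here $N=1+t+\cdots+t^{n-1}$ and
$b=t^n$.
\item[\textup{(c)}] We have $m=3$, the order $s$ is odd, and $T$ arises from the
complete bipartite graph $K_{s+1,s+1}$ by dividing each edge into three.
\end{itemize}
\end{thm}

\begin{proof}
We begin with the trace. The number of edges leading from a fixed point to a
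line which is not fixed is
\[
   \beta=(s+1)N-e=(s-1)N+1-b,
\]
and the same number leads from a fixed line to a point which is not fixed. Call
a path $u_0,u_1,\ldots,u_j$ a stem if $u_0\in T$, $u_1\notin T$, and $u_j$ is a
point. For $1\le j\le m$ there are $s^{j-1}\beta$ stems of length $j$. Each of
them extends to a path
\[
   \sigma u_j,\ldots,\sigma u_1,u_0,u_1,\ldots,u_j
\]
of length $2j\le n$, which is a geodesic reversed by $\sigma$. Conversely, every
reversed geodesic between two distinct points arises in this way, from one stem
for each of its ends. As geodesics of length less than $n$ are unique, we find
\begin{equation}\label{eq:stems}
   n_0=N,\qquad n_{2j}=s^{j-1}\beta\quad(1\le j<m).
\end{equation}
Substitution into \eqref{eq:B2} and \eqref{eq:B3} gives \eqref{eq:T2} and
\eqref{eq:T3}. Since $\chi(\sigma)$ is an integer, it follows that
\begin{equation}\label{eq:div}
   s^{m-1}\mid b .
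\end{equation}
In particular $b\ne1$, so that $T$ is neither empty nor a single cycle.

Next we collect three properties of $T$. From now on, the valency of a fixed
vertex is its valency in $T$. First, every valency is congruent to $s+1$ modulo
2, because $\sigma$ has order 2. Second, $T$ contains the geodesic between any
two of its vertices which are not opposite. As it has vertices of both types, it
is connected and has at least one edge. Third, opposite vertices of $T$ have the
same valency, because the bijection between their neighbours commutes with
$\sigma$.

{\it Case 1: $T$ is a tree.} There is a vertex of valency 1, so $s$ is even. The
tree has no path of length $n+1$, for the ends of such a path would also be
joined in $T$ by their geodesic. Since $\theta$ fixes no vertex, the centre of
the tree is an edge, and so its diameter is odd. Hence the diameter is at most
$n-1$, and $T$ lies within distance $m-1$ of the central edge. The ball so
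described contains $h$ points and $h$ lines. It remains to show that $N\ge h$.

Let $x$ be a point opposite to $\sigma x$. The involution permutes the $s+1$
geodesics between $x$ and $\sigma x$, and their number is odd. So one of them is
reversed, and $x$ is the end of a stem of length $m$. Therefore
$n_{2m}\le s^{m-1}\beta$. Together with \eqref{eq:stems} and $b=0$ this gives
\[
   h(1+s^m)=\#\cP\le N+h\beta=N+h\bigl((s-1)N+1\bigr)=s^mN+h .
\]
Thus $N\ge h$, and (a) holds.

{\it Case 2: $T$ contains a cycle $Z$.} Given $u\in T$, let $v$ be a vertex of
$Z$ at maximal distance from $u$. Both neighbours of $v$ on $Z$ are closer to
$u$, so there are two geodesics from $v$ to $u$. Hence $v$ is opposite to $u$,
and $u$ has valency at least 2. Consequently every path in $T$ can be prolonged
in $T$. Call a vertex thick if its valency is at least 3. Since $T$ is not a
single cycle, there are thick vertices, and by means of $\theta$ they occur in
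both types.

Any two neighbours $v,v'\in T$ of a thick vertex $u$ have the same valency. To
see this, take a path of length $n-1$ in $T$ which leaves $u$ through a third
neighbour. Its end is opposite to both $v$ and $v'$.

Suppose first that two thick vertices are adjacent. Then the last observation,
together with connectedness, shows that all vertices are thick and that the
valency is constant on each type. Because of $\theta$ the two constants agree,
say with value $t+1\ge3$. Distances in $T$ are the same as in $\Gamma$, and $T$
contains opposite vertices, joined by $t+1$ geodesics. So $T$ has diameter $n$
and girth $2n$. It is a generalized $n$-gon of order $t\equiv s\pmod 2$, on
which $\theta$ induces a duality. We have $t<s$ because $\sigma\ne1$, and
$b=(t-1)N+1=t^n$. This is (b).

Suppose finally that no two thick vertices are adjacent. Let $u$ and $v$ be
thick and of different types. Their distance is not $n-1$, for otherwise $v$
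would have a neighbour in $T$ opposite to $u$, and this neighbour would be
thick. So the distance is odd and different from $1$ and $n-1$. This forces
$n=6$, and the distance is 3.

The two inner vertices of the geodesic from $u$ to $v$ have valency 2. Any other
path of length 3 in $T$ starting at $u$ therefore begins with a different edge,
and so it ends at a vertex opposite to $v$. That vertex is thick, and the two
inner vertices again have valency 2. Hence $T$ arises from a bipartite graph on
the thick vertices by dividing each edge into three. This graph is complete,
since thick vertices of different types are at distance 3. It has no multiple
edges, and its two parts are interchanged by $\theta$. So it is $K_{a,a}$ with
$3\le a\le s+1$. Now $b=(a-1)^2$, and \eqref{eq:div} gives $a=s+1$. Since
vertices of valency 2 occur, $s$ is odd. This is (c).
\end{proof}

\section{Quadrangles}

\begin{thm}\label{thm:quad}
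A self-dual generalized quadrangle of order $s\ge2$ has even order. More
precisely, $s$ is divisible by $4$ or is twice a square.
\end{thm}

\begin{proof}
We prove that $s$ is even by induction on $s$. Choose a duality $\theta$ of
2-power order. If it is a polarity, then $2s$ is a square by
Theorem~\ref{thm:square}(i). Otherwise Theorem~\ref{thm:fixed} applies to the
involution among the powers of $\theta$. In case (a) the order $s$ is even. In
case (b) the order $t$ is even by induction, and $s\equiv t\pmod2$. Case (c)
does not occur for quadrangles. The second assertion now follows from
Theorem~\ref{thm:square}(ii).
\end{proof}

The quadrangle $W(q)$ is self-dual for even $q$ (\cite[3.2.1]{PT}), so this
settles the existence question for all prime power orders. Up to $s=20$, only
the orders 12, 18 and 20 are left undecided. The theorem also applies to any
vertex-transitive Moore graph of girth 8 and valency $s+1\ge3$. Such a graph is
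the incidence graph of a quadrangle, and an automorphism taking a point to a
line is a duality. So its valency is odd.

For the known self-dual quadrangles, $s$ or $2s$ is a square. An example without
this property could not have a duality of small order, as the next theorem
shows. The count of absolute points is of the kind studied in \cite{TTV}. We
obtain it by comparing a square root with roots of unity of 2-power order, an
argument used for similarities of lattices in \cite{QR}.

\begin{thm}\label{thm:eight}
Let $\Gamma$ be a quadrangle of order $s$, where neither $s$ nor $2s$ is a
square. Then a duality of $2$-power order has exactly $s+1$ absolute points, and
the order of every duality is divisible by $8$.
\end{thm}

\begin{proof}
Let $\theta$ be a duality of order $2^k$. By \eqref{eq:X}, the square of
$X/\sqrt{2s}$ acts on $E$ as $\theta^2$. So the trace of $X$ on $E$ has the form
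$z\sqrt{2s}$, with $z$ in the $2^k$-th cyclotomic field. This trace is rational.
The only real quadratic field inside a 2-power cyclotomic field is $\Q(\sqrt2)$,
and by hypothesis $\sqrt{2s}$ does not belong to it. Hence $z=0$ and
$\Tr X=s+1$.

For the second assertion it suffices to show that $k\ge3$.
Theorem~\ref{thm:square}(i) excludes $k=1$. Suppose that $k=2$, and let $T$ be
the fixed graph of $\theta^2$. An absolute point $x$ gives a closed walk
$x,\theta x,\theta^2x,\theta^3x,x$, so $\theta^2x=x$ because the girth is 8.
Thus the absolute points correspond to the edges of $T$ reversed by $\theta$. In
case (a) of Theorem~\ref{thm:fixed} there is just one such edge, the centre of
the tree. In case (b) there are $1+t^2$, since $\theta$ induces a polarity of
$T$. So $s=0$ or $s=t^2$, a contradiction.
\end{proof}

\section{Hexagons}

For $m=3$ the prime 3 enters through the factor 6 in \eqref{eq:T3}. Reducing
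that formula modulo 3 gives
\begin{equation}\label{eq:mod3}
   s^2(N-1-s^2)\equiv b\pmod3 .
\end{equation}

\begin{thm}\label{thm:hex}
Let $\Gamma$ be a self-dual generalized hexagon of order $s\ge2$.

\textup{(i)} If $s$ is even, then $s$ is divisible by $12$.

\textup{(ii)} If $s$ is not divisible by $3$, then $\Gamma$ contains a thick
subhexagon (possibly $\Gamma$ itself), of order prime to $6$, which has a
duality of order $2^k\ge4$ whose involution is as in case \textup{(c)} of
Theorem~\ref{thm:fixed}.
\end{thm}

\begin{proof}
Assume that $3\nmid s$. We show by induction on $s$ that $s$ is odd and that the
conclusion of (ii) holds. By Theorem~\ref{thm:square}(i) there is no polarity.
So Theorem~\ref{thm:fixed} applies to the involution among the powers of a
duality of 2-power order.

In case (a) we have $N=1+s+s^2$ and $b=0$. Then \eqref{eq:mod3} reads
$s^3\equiv0\pmod3$, so this case is impossible.

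In case (b), suppose that $3\mid t$. Then $N\equiv1$ and $b\equiv0\pmod3$, and
\eqref{eq:mod3} gives $s^4\equiv0\pmod3$, which is false. Hence $3\nmid t$, and
the induction hypothesis applies to $T$. It provides the required subhexagon and
shows that $t$ is odd. So $s$ is odd as well.

In case (c) the order $s$ is odd, and $\Gamma$ itself is the required
subhexagon. This completes the induction and proves (ii).

It also shows that an even order is divisible by 3. Finally, $s\equiv2\pmod4$ is
excluded by Theorem~\ref{thm:square}(ii), because $3s$ is then not a square.
This proves (i).
\end{proof}

For example, no hexagon of order $2^r$ with $r\ge1$ is self-dual, and a
vertex-transitive Moore graph of girth 12 and odd valency at least 3 has valency
congruent to 1 modulo 12.

The configuration in case (c) cannot be excluded by the trace of the involution.
It has $N=(s+1)(s+2)$ and $b=s^2$, so that \eqref{eq:T3} gives
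\[
   \chi(\sigma)=\tfrac12(s+1)^2,
\]
an integer for every odd $s$. Indeed, an involution in $G_2(q)$ has this fixed
graph on $H(q)$ for every odd $q$. To prove that every self-dual hexagon has
order divisible by 3, it remains to show that such an involution can be a power
of a duality only when $3\mid s$.

\begin{thebibliography}{TTV}

\bibitem[B]{B} C.~T. Benson, On the structure of generalized quadrangles,
J. Algebra 15 (1970), 443--454.

\bibitem[CTP]{CTP} P.~J. Cameron, J.~A. Thas and S.~E. Payne, Polarities of
generalized hexagons and perfect codes, Geom. Dedicata 5 (1976), 525--528.

\bibitem[FH]{FH} W. Feit and G. Higman, The nonexistence of certain generalized
polygons, J. Algebra 1 (1964), 114--131.

\bibitem[F]{F} T. Feng, On finite generalized quadrangles of even order,
arXiv:2206.11437.

\bibitem[O]{O} U. Ott, Eine Bemerkung \"uber Polarit\"aten eines
verallgemeinerten Hexagons, Geom. Dedicata 11 (1981), 341--345.

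\bibitem[P]{P} S.~E. Payne, Symmetric representations of nondegenerate
generalized $n$-gons, Proc. Amer. Math. Soc. 19 (1968), 1321--1326.

\bibitem[PT]{PT} S.~E. Payne and J.~A. Thas, Finite Generalized Quadrangles,
2nd ed., European Mathematical Society, Z\"urich, 2009.

\bibitem[QR]{QR} H.-G. Quebbemann and E.~M. Rains, On the involutions fixing the
class of a lattice, J. Number Theory 101 (2003), 185--194.

\bibitem[S]{S} E. Swartz, On generalized quadrangles with a point regular group
of automorphisms, arXiv:1710.09019.

\bibitem[TTV]{TTV} B. Temmermans, J.~A. Thas and H. Van Maldeghem, On
collineations and dualities of finite generalized polygons, Combinatorica 29
(2009), 569--594.

\bibitem[V]{V} H. Van Maldeghem, Generalized Polygons, Birkh\"auser, Basel, 1998.

\end{thebibliography}

\end{document}
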